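\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\Cr}{\operatorname{cr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Simple functors on categories with finite products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CC$ be any small category with finite products and let $k$ be any field.
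We classify the simple functors from $\CC$ to finite-dimensional $k$-vector spaces.
Each of them is the socle of a unique standard functor, built from a finite model of~$\CC$ and a multilinear system of coefficients.
We deduce the growth of the simple functors of any algebraic theory and a parametrization of the simple functors on matrices over any semiring.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The purpose of this paper is to classify the simple representations, over a field~$k$, of a large class of categories.
For the category of finite sets and correspondences, Bouc and Th\'evenaz parametrized the simple functors~\cite{BT1}, computed their dimensions~\cite{BT3}, and found the projective ones~\cite{BT4}.
Their main tool is the functor $F_T(X)=kT^X$ attached to a finite lattice~$T$ in~\cite{BT2}.
They prove in~\cite{BT4} that a quotient $F_T/H_T$ yields simple functors when $T$ is a pole lattice.

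The construction of $F_T$ only uses the existence of finite products.
We show that, once it is equipped with coefficients, it produces all simple functors with finite-dimensional values on \emph{any} category $\CC$ with finite products.
The sets of morphisms may be infinite, and $\CC$ need not be generated by finitely many objects.

A \emph{model} of $\CC$ is a functor $A$ from $\CC$ to sets which preserves finite products. It is \emph{finite} if its values are finite.
For correspondences, the finite models are the finite lattices.
The pairs $(x,a)$ with $a\in A(x)$ form a category $\CE_A$ with finite products.
A \emph{coefficient system of degree~$d$} on $A$ is a functor $W$ from $(\CE_A)^d$ to vector spaces which preserves finite products in each variable and is equivariant for $\Sigma_d\times\Aut(A)$, where $\Sigma_d$ is the symmetric group.
It defines a functor
$$F_{A,W}(x)=\bigoplus_{a\in A(x)}W\big((x,a),\dots,(x,a)\big)\,.$$
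When $W$ is simple, we construct a subquotient $\nabla_{A,W}$ of $F_{A,W}$, called a \emph{standard functor} (Section~\ref{S-standard}).
The pair $(A,W)$ is \emph{admissible} if one evaluation of $F_{A,W}$ detects all nonzero linear combinations of elements of~$A$ (see Definition~\ref{admissible}).

\begin{theorem}\label{main}
Let $\CC$ be an essentially small category with finite products and let $k$ be a field.
Consider the pairs $(A,W)$ where $A$ is a finitely generated finite model of~$\CC$ and $W$ is a simple coefficient system on~$A$, of some degree $d\geq0$, with finite-dimensional values.
\begin{enumerate}
\item The functor $\nabla_{A,W}$ has a simple subfunctor if and only if $(A,W)$ is admissible. This subfunctor $L_{A,W}$ is then unique.
\item The map $(A,W)\mapsto L_{A,W}$ is a bijection from the isomorphism classes of admissible pairs to the isomorphism classes of simple functors on~$\CC$ with finite-dimensional values.
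\end{enumerate}
\end{theorem}

By duality, the theorem also covers all categories with finite coproducts.
The main difficulty is the surjectivity in~(b), since a finite model has to be extracted from a functor on a category which has no finiteness property at all (Section~\ref{S-param}).

The description of the simple functors on a small category is Problem~1 of Djament, Touz\'e and Vespa~\cite{DTV}, who treat additive categories.
Over a large enough field, they prove that a simple functor with finite-dimensional values is the tensor product of a polynomial functor and an antipolynomial one, and they classify the polynomial factors.
Djament and Gaujal~\cite{DG} attach simple antipolynomial functors to additive functors $A$ of finite length and simple $k\Aut(A)$-modules, and they point out that this list is incomplete in general.
These are the closest earlier results.
Vector spaces over a finite field had been treated by Kuhn~\cite{Ku1,Ku2}, and finite sets by Wiltshire-Gordon~\cite{WG}.
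Without additivity, the coefficients vary with the element $a\in A(x)$, and $F_{A,W}$ takes the place of the tensor product.

In Section~\ref{S-theories}, we specialize to the theory of a variety of algebras, such as groups, rings or lattices.
A finite model is then a finite algebra~$A$, and a coefficient system is a module over $U(A)^{\otimes d}\rtimes(\Sigma_d\times\Aut(A))$ for an explicit $k$-algebra $U(A)$.

\begin{theorem}\label{main-theories}
Let $\CC$ be an algebraic theory and let $(A,W)$ be as above, with $A$ nonempty.
\begin{enumerate}
\item If some binary term makes $A$ a semigroup whose $k$-algebra is semisimple, then $(A,W)$ is admissible.
\item If $(A,W)$ is admissible, then
$$\dim L_{A,W}(n)=\frac{\dim W}{d!\,|\Aut(A)|}\;n^d\,|A|^{n-d}\,\big(1+O(1/n)\big)\,.$$
\item For $n\geq2$, every finite-dimensional simple module for the monoid $\End_\CC(n)$ is either annihilated by the idempotent $(x_1,\dots,x_{n-1},x_{n-1})$ or isomorphic to an evaluation $L_{A,W}(n)$.
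\end{enumerate}
\end{theorem}

In Section~\ref{S-semirings}, we determine the admissible pairs for every semiadditive category. In particular we obtain the following result.

\begin{theorem}\label{main-semirings}
Let $S$ be any semiring. The simple functors with finite-dimensional values on the category of matrices over~$S$ are parametrized by the isomorphism classes of triples $(A,d,W)$, where $A$ is a finite $S$-module whose monoid algebra $k[A,+]$ is semisimple, $d\geq0$, and $W$ is a finite-dimensional simple module over $U(A)^{\otimes d}\rtimes(\Sigma_d\times\Aut(A))$.
\end{theorem}

For $S=\mathbb N$, this describes the simple representations of the category of spans of finite sets.
For tropical matrices we find exactly the simple correspondence functors, while for nonnegative real matrices we find finite lattices labelled by partitions (Corollary~\ref{semifields}).
Note that these results reduce the classification to that of the simple objects~$W$, which includes the representation theory of the finite groups $\Aut(A)$. They do not give an exact dimension formula.

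\section{Models, differences, and ideals}\label{S-ideals}

\noindent
Throughout, $k$ is a field and $\CC$ is a category with finite products, which we may assume to be small.
The canonical isomorphisms which reorder or rebracket a product are left implicit.
Unless otherwise stated, a \emph{functor} goes from $\CC$ to $k$-vector spaces. Morphisms and their linear combinations act on the left.
A functor is \emph{finite-dimensional} if all its values are.

Let $A$ be a model. We identify $A(x\times y)$ with $A(x)\times A(y)$.
A \emph{congruence} $\theta$ on~$A$ is a family of equivalence relations on the sets $A(x)$ which is compatible with morphisms and with the formation of pairs, so that $A/\theta$ is a model.
An element $a\in A(x)$ defines a morphism of models $\Hom(x,-)\to A$, $f\mapsto fa$, whose kernel is a congruence $\ker a$.
We call $a$ a \emph{generator} if this morphism is surjective.
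Since finitely many elements can be assembled into one, $A$ is finitely generated if and only if it has a generator.

We write $A\preceq A'$ if $A$ is isomorphic to a quotient of a submodel of~$A'$.
By counting elements, a finite model is not a subquotient of any of its proper submodels or proper quotients.
Thus $\preceq$ is an order relation on the isomorphism classes of finite models.

\begin{lemma}\label{kernels}
Let $\varphi\in A(x)$ be a generator of a finite model~$A$. Let $A'$ be a model and let $a\in A'(x)$ satisfy $\ker a\subseteq\ker\varphi$.
\begin{enumerate}
\item $A\preceq A'$.
\item If $A'=A$, then $a=\sigma\varphi$ for a unique $\sigma\in\Aut(A)$. In particular, $a$ is a generator and $\ker a=\ker\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The submodel generated by $a$ maps onto $A$ by $fa\mapsto f\varphi$. If $A'=A$, counting shows that this submodel is~$A$ and that the map is bijective.
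\end{proof}

For a model $B$, let $k[B]$ be the functor whose value at $x$ has basis $B(x)$.
We have $k[B](x\times y)=k[B](x)\otimes k[B](y)$.
A \emph{difference} is an element $b-b'$ with $b,b'\in B(x)$.
An \emph{ideal} is a subfunctor $K$ such that $\beta\otimes\gamma\in K$ whenever $\beta\in K$ and $\gamma\in k[B]$.
The product $KK'$ of two ideals is the subfunctor generated by the elements $\beta\otimes\beta'$ with $\beta\in K$ and $\beta'\in K'$.
It is an ideal, generated by the tensor products of generators of $K$ and~$K'$.
This product is associative, commutative, and distributive over sums.

For a congruence $\theta$, let $J_\theta$ be the kernel of $k[B]\to k[B/\theta]$. It is an ideal spanned by differences.
It is \emph{prime}: if it contains a product of ideals, then it contains one of them, because a tensor product of nonzero vectors is nonzero.
For any ideal $K$, the condition $b-b'\in K$ defines a congruence $\theta_K$ with $J_{\theta_K}\subseteq K$.
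Hence every ideal spanned by differences has the form~$J_\theta$.
This applies to a sum $J_\theta+J_{\theta'}$ and to the ideal generated by a difference.
When $B=\Hom(x,-)$ and $a\in A(x)$, we write $J_a=J_{\ker a}=\{\beta\mid\beta a=0\}$.

The three lemmas below imitate familiar arguments of commutative algebra.

\begin{lemma}\label{separation}
Let $K$ be an ideal of $k[B]$ with $K\neq J_{\theta_K}$. Then $K$ contains a tensor product $\delta_1\otimes\dots\otimes\delta_m$ of $m\geq0$ differences, none of which belongs to~$K$.
\end{lemma}

\begin{proof}
Some $K(y)$ contains an element $\eta=\sum_{i=0}^m\lambda_ib_i$, where $\lambda_0\neq0$ and the $b_i$ are pairwise incongruent modulo~$\theta_K$.
Consider the linear combination of morphisms $\bigotimes_{j=1}^m(\pr_0-\pr_j)$ from $y^{m+1}$ to $y^m$.
It maps $\eta\otimes b_1\otimes\dots\otimes b_m\in K$ to
$$\sum_{i=0}^m\lambda_i\bigotimes_{j=1}^m(b_i-b_j)=\lambda_0\bigotimes_{j=1}^m(b_0-b_j)\,,$$
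which therefore belongs to $K$.
\end{proof}

\begin{lemma}\label{primes}
Suppose that every object of $\CC$ is isomorphic to a finite product of objects from a finite set~$Z$.
Let $K$ be an ideal such that $k[B]/K$ is finite-dimensional.
Then there are congruences $\theta_1,\dots,\theta_n$, not necessarily distinct, such that $K\subseteq J_{\theta_i}$ for all~$i$ and $J_{\theta_1}\cdots J_{\theta_n}\subseteq K$.
\end{lemma}

\begin{proof}
We use induction on $\sum_{z\in Z}\dim(k[B]/K)(z)$.
There is nothing to prove if $K=k[B]$ (take $n=0$) or if $K=J_{\theta_K}$.
Otherwise, take $\delta_1,\dots,\delta_m$ as in Lemma~\ref{separation} and let $K_j$ be the ideal generated by $K$ and~$\delta_j$.
Then $K_1\cdots K_m\subseteq K$.
Two incongruent elements have incongruent projections to some $z\in Z$, so that $K_j(z)\neq K(z)$ for some $z\in Z$.
The induction hypothesis applies to each~$K_j$ and the result follows.
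\end{proof}

Let $F$ be a functor and let $\xi\in F(x)$. For $\beta=\sum\lambda_ff\in k\Hom(x,y)$, we define
$$\xi\cdot\beta=\sum\lambda_f\,(\id_x,f)\,\xi\;\in F(x\times y)\,.$$
For morphisms $u$ and $t$, we have
\begin{equation}\label{rules}
\begin{gathered}
(u\xi)\cdot\beta=(u\times\id)(\xi\cdot\beta u)\,,\qquad \xi\cdot t\beta=(\id\times t)(\xi\cdot\beta)\,,\\
\xi\cdot(\beta\otimes\gamma)=(\xi\cdot\beta)\cdot\gamma\,\pr_x\,,\qquad \beta\xi=\pr_y(\xi\cdot\beta)\,.
\end{gathered}
\end{equation}
Hence, for any subfunctor $F'$ of $F$, the elements $\beta$ with $\xi\cdot\beta\in F'$ form an ideal $(F':\xi)$ of $k[B]$, where $B=\Hom(x,-)$.
We put $\Ann(\xi)=(0:\xi)$.
This ideal is contained in the kernel of the morphism $k[B]\to F$, $\beta\mapsto\beta\xi$, and there is an injection
\begin{equation}\label{embedding}
\big(k[B]/\Ann(\xi)\big)(y)\longrightarrow F(x\times y)\,,\qquad\beta\mapsto\xi\cdot\beta\,.
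\end{equation}

\begin{lemma}\label{CH}
Let $I$ and $D$ be ideals of $k[B]$, for some model $B$. Let $\eta=\sum_{l=1}^m\lambda_lb_l\in I(x)$ and let $\pi\in k\Hom(x,y)$ satisfy $\pi b_l\in D$ for all~$l$.
Then $\eta\cdot\pi^{\otimes m}\in ID$.
\end{lemma}

\begin{proof}
Put $v_l=\pi b_l$. For every $n$, the element $\eta\cdot\pi^{\otimes n}=\sum_l\lambda_l\,b_l\otimes v_l^{\otimes n}$ belongs to~$I$.
Now expand the identity
$$\sum_l\lambda_l\,b_l\otimes(v_l-v_1)\otimes\dots\otimes(v_l-v_m)=0\,.$$
One term is $\eta\cdot\pi^{\otimes m}$. Up to sign and order of the factors, the others have the form $(\eta\cdot\pi^{\otimes n})\otimes v_{i_1}\otimes\dots\otimes v_{i_{m-n}}$ with $n<m$, so they belong to~$ID$.
\end{proof}

\section{Polynomial functors and coefficient systems}\label{S-poly}

\noindent
We fix a finitely generated finite model $A$. The group $\Gamma=\Aut(A)$ acts freely on generators, so it is finite.
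The category $\CE=\CE_A$ has as objects the pairs $(x,a)$ with $a\in A(x)$, a morphism $(x,a)\to(y,b)$ being a morphism $u:x\to y$ with $ua=b$.
Let $\CG$ be the full subcategory of generators.
An object $q$ of $\CG$ has a morphism to every object $p$ of~$\CE$, and $q\times p$ is again in~$\CG$.
Thus, for a functor $G$ on~$\CG$, the notation $g\cdot\beta$ makes sense for $g\in G(q)$ and $\beta\in k\Hom_\CE(q,p)$.

The group $\Gamma$ acts on $\CE$ and $\CG$ by $\sigma(x,a)=(x,\sigma a)$.
A functor $G$ is \emph{equivariant} if it is given with natural isomorphisms $\sigma:G(q)\to G(\sigma q)$ compatible with the group law.
Morphisms, subobjects and simplicity of equivariant functors are always understood equivariantly.

\begin{definition}
\begin{enumerate}
\item A functor $G$ on $\CG$ has \emph{degree $\leq d$} if $g\cdot(\delta_0\otimes\dots\otimes\delta_d)=0$ for all $q$, all $g\in G(q)$, and all differences $\delta_i\in k\Hom_\CE(q,p_i)$.
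A \emph{polynomial functor over~$A$} is an equivariant functor on $\CG$ of finite degree.
\item A \emph{coefficient system of degree~$d$} is a $(\Sigma_d\times\Gamma)$-equivariant functor $W$ on $\CE^d$ which preserves finite products in each variable. We put $T_W(p)=W(p,\dots,p)$.
\end{enumerate}
\end{definition}

The coefficient systems of degree $d$ form an abelian category. For $d=0$ they are the $k\Gamma$-modules, and for $d=1$ they are equivariant $k$-linear modules in the sense of Beck~\cite{Be}.
The projections give a decomposition $W(p\times p',\dots)=W(p,\dots)\oplus W(p',\dots)$, and the first summand is killed by every morphism which factors through the projection onto~$p'$.

In this section, we adapt to our setting the classical description of simple polynomial functors by cross effects, which goes back to Eilenberg and Mac Lane~\cite{EM} and Pirashvili~\cite{Pi}.
Let $P=q\times p_1\times\dots\times p_n$ with $q\in\CG$.
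The \emph{cross effect} $\Cr_nG(q;p_1,\dots,p_n)$ is the intersection of the kernels, on $G(P)$, of the $n$ projections which omit one factor~$p_i$.
Choose morphisms $s_i:q\to p_i$ and let $e_i:P\to P$ replace the coordinate $\pr_i$ by $s_i\pr_q$.
The $e_i$ are commuting idempotents, and the cross effect is the image of $e=\prod_i(1-e_i)$. So it is exact in~$G$.
For $u=(u_0,\dots,u_n):q'\to P$ and $g\in G(q')$, we have
\begin{equation}\label{projector}
e\,u\,g=(u_0\times\id)\Big(g\cdot\bigotimes_{i=1}^n(u_i-s_iu_0)\Big)\,.
\end{equation}
Conversely, $g\cdot(\delta_1\otimes\dots\otimes\delta_n)$ belongs to a cross effect whenever the $\delta_i$ are differences in~$\CE$.
Therefore $G$ has degree $<n$ if and only if $\Cr_nG=0$.

\begin{lemma}\label{cross}
Let $G$ be a polynomial functor over $A$ of degree $\leq d$.
Then $\Cr_dG(q;p_1,\dots,p_d)$ is canonically independent of~$q$ and defines a coefficient system $\Cr_dG$ of degree~$d$.
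\end{lemma}

\begin{proof}
Let $w$ belong to the cross effect and let $r,r':q\to q'$ be morphisms in~$\CG$.
Since $w=ew$, formula~\eqref{projector} shows that $(r\times\id)w-(r'\times\id)w$ is a projection of
$$w\cdot\Big((r\,\pr_q-r'\pr_q)\otimes\bigotimes_{i=1}^d(\pr_i-s_i\pr_q)\Big)=0\,.$$
So parallel morphisms of $\CG$ induce the same map. As there is a morphism between any two objects of~$\CG$, the first assertion follows.

The cross effect vanishes if some $p_i$ is terminal. If $p_1=p'\times p''$, then $e_1=e'e''$, where $e'$ and $e''$ are the idempotents attached to the two factors, and
$$1-e'e''=(1-e')e''+e'(1-e'')+(1-e')(1-e'')\,.$$
After multiplication by $\prod_{i\geq2}(1-e_i)$, the last term acts as zero because $\Cr_{d+1}G=0$.
The images of the other two project isomorphically onto the cross effects for $p'$ and~$p''$.
So products are preserved. The group $\Sigma_d$ acts by permuting the factors.
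\end{proof}

Put $W=\Cr_dG$. For $g\in G(q)$ and linear combinations $\delta_i\in k\Hom_\CE(q,p_i)$ of differences, we write
$\langle g;\delta_1,\dots,\delta_d\rangle\in W(p_1,\dots,p_d)$ for the element $g\cdot(\delta_1\otimes\dots\otimes\delta_d)$.
By \eqref{rules} and~\eqref{projector}, we have
\begin{equation}\label{symbols}
\begin{gathered}
\langle ug;(\delta_i)\rangle=\langle g;(\delta_iu)\rangle\,,\qquad
\langle g;(t_i\delta_i)\rangle=W(t_1,\dots,t_d)\langle g;(\delta_i)\rangle\,,\\
e\,u\,g=\langle g;(u_i-s_iu_0)\rangle\,.
\end{gathered}
\end{equation}

\begin{lemma}\label{key}
Let $w\in W(p_1,\dots,p_d)$, viewed as an element of $G(P)$, where $P=q\times p_1\times\dots\times p_d$.
Let $\widetilde w$ be the same element, viewed in the direct summand $W(p_1,\dots,p_d)$ of $T_W(P)$.
Then, for all differences $\delta_j$ of morphisms of $\CE$ with source~$P$,
$$\langle w;\delta_1,\dots,\delta_d\rangle=W(\delta_1,\dots,\delta_d)\sum_{\sigma\in\Sigma_d}\sigma\widetilde w\,.$$
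\end{lemma}

\begin{proof}
For subsets $T$ and $I$ of $\{1,\dots,d\}$, put
$$\Delta_T=\prod_{i\in T}(1-e_i)\prod_{i\notin T}e_i\,,\qquad E_I=\prod_{i\notin I}e_i=\sum_{T\subseteq I}\Delta_T\,.$$
Each $E_I$ is a morphism and $w=ew=\sum_I(-1)^{d-|I|}E_Iw$. By \eqref{symbols} and inclusion-exclusion,
$$\langle w;(\delta_j)\rangle=\sum_I(-1)^{d-|I|}\langle w;(\delta_jE_I)\rangle=\sum_{T_1\cup\dots\cup T_d=\{1,\dots,d\}}\langle w;(\delta_j\Delta_{T_j})\rangle\,.$$
Every $\delta_j\Delta_{T_j}$ is a linear combination of differences.
Moreover, $\Delta_T$ is the tensor product of the $|T|$ differences $\pr_i-s_i\pr_q$, for $i\in T$, with some morphisms.
Since $G$ has degree $\leq d$, a term vanishes as soon as some $|T_j|\geq2$.
In the remaining terms, $T_j=\{\sigma(j)\}$ for a permutation~$\sigma$.
By~\eqref{symbols}, it is now enough to check that $\langle w;\Delta_{\{1\}},\dots,\Delta_{\{d\}}\rangle=\widetilde w$.
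This holds because $\pr_i\Delta_{\{i\}}=\pr_i-s_i\pr_q$, while the other projections of $P$ annihilate $\Delta_{\{i\}}$.
\end{proof}

\begin{theorem}\label{polynomial}
The map $G\mapsto\Cr_dG$ is a bijection from the isomorphism classes of simple polynomial functors over $A$ of degree exactly~$d$ to those of simple coefficient systems of degree~$d$.
The functor $G_W$ corresponding to $W$ is a subquotient of the restriction of $T_W$ to~$\CG$. It is finite-dimensional if and only if $W$ is.
\end{theorem}

\begin{proof}
Let $G$ have degree $\leq d$. For a subsystem $W'$ of $\Cr_dG$, let $G[W']$ be the subfunctor generated by all the subspaces $W'(p_1,\dots,p_d)\subseteq G(q\times p_1\times\dots\times p_d)$.
Its cross effect is spanned by elements $euw$ with $w\in W'$. These lie in $W'$ by \eqref{symbols} and Lemma~\ref{key}. Thus $\Cr_dG[W']=W'$.

It follows that $\Cr_dG$ is simple if $G$ is simple of degree exactly~$d$.
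Let $G'$ be another such functor and let $W'$ be the graph of an isomorphism $\Cr_dG\cong\Cr_dG'$.
Then $(G\oplus G')[W']$ is different from $0$, $G$, $G'$ and $G\oplus G'$. Hence $G\cong G'$.

Now let $W$ be simple. With $p_0=q$, we have
\begin{equation}\label{summands}
T_W(p_0\times\dots\times p_n)=\bigoplus_{\kappa:\{1,\dots,d\}\to\{0,\dots,n\}}W(p_{\kappa(1)},\dots,p_{\kappa(d)})\,,
\end{equation}
and $\Cr_nT_W$ is the sum of the terms for which the image of $\kappa$ contains $1,\dots,n$.
So the functor of invariants $H=(T_W)^{\Sigma_d}$ has degree $d$ and $\Cr_dH\cong W$.
Every proper subfunctor of $H[W]$ has zero $d$-th cross effect, hence so does the sum of them all.
The quotient of $H[W]$ by this sum is simple, with cross effect~$W$. The last assertion is now clear.
\end{proof}

The degree of a simple functor can be seen at any object where it does not vanish. This will give a uniform bound in Section~\ref{S-param}.

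\begin{lemma}\label{visible}
Let $G$ be a simple polynomial functor of degree exactly $d$ and let $0\neq g\in G(x,\varphi)$.
Then there are differences $\delta_1,\dots,\delta_d\in J_\varphi(x)$ such that $g\cdot(\delta_1\otimes\dots\otimes\delta_d)\neq0$.
\end{lemma}

\begin{proof}
Put $q=(x,\varphi)$ and $W=\Cr_dG$. Since $G$ is generated by the elements $\sigma g$, for $\sigma\in\Gamma$, every value of $W$ is spanned by symbols $\langle\sigma g;(\delta_i)\rangle$, by~\eqref{symbols}.
In particular, some symbol $\langle g;(\delta_i)\rangle$ is nonzero.
On the other hand $G=G[W]$, so $g=\sum_ju_jw_j$ with each $w_j$ in a cross effect. By Lemma~\ref{key},
$$\langle g;(\delta_i)\rangle=W(\delta_1,\dots,\delta_d)\sum_j\sum_{\tau\in\Sigma_d}T_W(u_j)\,\tau\widetilde w_j\,.$$
Therefore $W(q,\dots,q)\neq0$. So this space contains a nonzero symbol $\langle\sigma g;(\delta'_i)\rangle$, where each $\delta'_i$ is a difference of morphisms $\sigma q\to q$.
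The differences $\delta'_i$ belong to $J_\varphi(x)$ and have the required property.
\end{proof}

\section{Standard functors}\label{S-standard}

\noindent
We keep the same notation. For a polynomial functor $G$ over $A$, we define a functor on $\CC$ by taking coinvariants:
$$\omega(G)(x)=\Big(\bigoplus_{\varphi\in A(x)\text{ generator}}G(x,\varphi)\Big)_\Gamma\,.$$
A morphism $u$ acts on $G(x,\varphi)$ by $G(u)$ if $u\varphi$ is a generator, and by zero otherwise.
This is functorial because $u\varphi$ is a generator whenever some $vu\varphi$ is.
The construction is modelled on Djament's integration functor for Grassmannian functor categories~\cite{Dj}. In degree zero, it appears in~\cite{BT2} and~\cite{DG}.

\begin{definition}
The \emph{standard functor} associated with a simple coefficient system $W$ is $\nabla_{A,W}=\omega(G_W)$.
\end{definition}

Since $\Gamma$ acts freely on generators, $\omega$ is exact. In particular, $\nabla_{A,W}$ is a subquotient of $\omega(T_W)$, which is a quotient of $F_{A,W}$.
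We view $G(x,\varphi)$ as a subspace of $\omega(G)(x)$. It only depends on the orbit of~$\varphi$, and every element of $\omega(G)(x)$ is the sum of its \emph{components}, one for each orbit.

Let $0\neq g\in G(x,\varphi)$ and $\beta\in k\Hom(x,y)$. The generators $(\varphi,c)$, for $c\in A(y)$, lie in distinct orbits.
The component of $g\cdot\beta$ at $(\varphi,c)$ projects to $\lambda g\in G(x,\varphi)$, where $\lambda$ is the coefficient of $c$ in~$\beta\varphi$.
If $G$ has degree $\leq d$, we obtain
\begin{equation}\label{primary}
J_\varphi^{d+1}\subseteq\Ann(g)\subseteq J_\varphi\,.
\end{equation}

\begin{lemma}\label{isolate}
Let $\xi=g_1+\dots+g_n$ be an element of some functor. Suppose that $J_{a_i}^N\subseteq\Ann(g_i)$, where the $a_i$ are elements of models, and that $\ker a_i\not\subseteq\ker a_1$ for $i\geq2$.
Then $\xi\cdot\pi=g_1\cdot\pi$ for some $\pi\notin J_{a_1}$.
\end{lemma}

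\begin{proof}
Choose $\delta_i\in J_{a_i}$ outside $J_{a_1}$ and take $\pi=\bigotimes_{i\geq2}\delta_i^{\otimes N}$.
\end{proof}

For a subfunctor $F$ of $\omega(G)$, we define
$$G^F(x,\varphi)=\{g\in G(x,\varphi)\mid g\cdot\beta\in F\text{ for some }\beta\notin J_\varphi\}\,.$$

\begin{proposition}\label{subfunctors}
Let $G$ be a polynomial functor over $A$ and let $F$ be a subfunctor of $\omega(G)$.
\begin{enumerate}
\item $G^F$ is the smallest equivariant subfunctor $H$ of $G$ such that $F\subseteq\omega(H)$.
\item Suppose that $G$ is simple and $F\neq0$. For every $q=(x,\varphi)\in\CG$, there is an element $\gamma\in k\Hom(x,z)$, for some $z$, such that $\gamma\varphi\neq0$ and
$$G(P)\cdot\gamma r\subseteq F\qquad\text{for every morphism }r:P\to q\text{ of }\CG\,.$$
Moreover, we can assume that $f\mapsto f\varphi$ is injective on the support of~$\gamma$.
\item If $G$ is simple, any two nonzero subfunctors of $\omega(G)$ have a nonzero intersection.
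\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $J_\varphi$ is prime, $G^F(x,\varphi)$ is a subspace, and these subspaces are permuted by~$\Gamma$.
Let $G$ have degree $\leq d$. Let $g\in G(x,\varphi)$ with $g\cdot\beta\in F$ and let $u:(x,\varphi)\to(x',\varphi')$ be a morphism of~$\CG$. We claim that
\begin{equation}\label{transport}
(ug)\cdot\beta'^{\,\otimes(d+1)}\in F\qquad\text{whenever }\beta'\varphi'=\beta\varphi\,.
\end{equation}
Indeed $\beta'u-\beta\in J_\varphi$, and the ideal $(F:g)$ contains both $\beta$ and $J_\varphi^{d+1}$.
So it contains $(\beta'u)^{\otimes(d+1)}$, and the claim follows from~\eqref{rules}.
Such an element $\beta'$ exists because $\varphi'$ is a generator. Thus $G^F$ is a subfunctor.

By Lemmas \ref{kernels} and~\ref{isolate}, all components of elements of $F$ belong to~$G^F$, that is, $F\subseteq\omega(G^F)$.
If $F\subseteq\omega(H)$, then \eqref{primary}, applied to $G/H$, shows that $G^F\subseteq H$.

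(b) Choose $0\neq g\in G(x_0,\varphi_0)$ and $\beta\notin J_{\varphi_0}$ with $g\cdot\beta\in F$.
For each $\sigma\in\Gamma$, choose $\beta_\sigma$ with $\beta_\sigma\varphi=\beta\sigma\varphi_0$, using one morphism for each element of the support of $\beta\sigma\varphi_0$.
Put $\gamma=\bigotimes_\sigma\beta_\sigma^{\otimes(d+1)}$.
By simplicity, $G(P)$ is spanned by elements $u\sigma g$.
By~\eqref{transport}, the ideal $(F:u\sigma g)$ contains $(\beta_\sigma r)^{\otimes(d+1)}$, hence also~$\gamma r$.

(c) If $F$ and $F'$ are nonzero, then $G^F=G^{F'}=G$. Take $g\neq0$ and $\beta,\beta'\notin J_\varphi$ with $g\cdot\beta\in F$ and $g\cdot\beta'\in F'$.
Then $g\cdot(\beta\otimes\beta')$ lies in $F\cap F'$ and is nonzero by~\eqref{primary}.
\end{proof}

\begin{proposition}\label{unique}
If a nonzero functor embeds in both $\nabla_{A,W}$ and $\nabla_{A',W'}$, then $(A,W)\cong(A',W')$.
\end{proposition}

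\begin{proof}
The diagonal embedding gives a nonzero subfunctor $F$ of $\nabla_{A,W}\oplus\nabla_{A',W'}$ which has zero intersection with both summands.
Suppose that $A\not\cong A'$. By symmetry, we can assume that $A\not\preceq A'$.
A nonzero element of $F$ has a nonzero component $g\in G_W(x,\varphi)$.
By Lemmas \ref{kernels} and~\ref{isolate}, $F$ contains $g\cdot\pi$ for some $\pi\notin J_\varphi$.
This is a nonzero element of the first summand, a contradiction.

So we can assume that $A=A'$. The functor $(G_W\oplus G_{W'})^F$ is nonzero and, by~\eqref{primary}, it has zero intersection with $G_W$ and with~$G_{W'}$.
Hence $G_W\cong G_{W'}$, and $W\cong W'$ by Theorem~\ref{polynomial}.
\end{proof}

\section{Characterization of standard functors with a simple socle}

\noindent
Recall that $F_{A,W}(x)=\bigoplus_{a\in A(x)}T_W(x,a)$.
For $v\in T_W(x,a)$ and $b\in A(z)$, let $v*b$ be the element $v$, viewed in the direct summand $T_W(x,a)$ of $T_W(x\times z,(a,b))$.
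By bilinearity, this defines $v*\beta\in F_{A,W}(x\times z)$ for $v\in F_{A,W}(x)$ and $\beta\in k[A](z)$. This product is natural in $x$ and~$z$.

\begin{definition}\label{admissible}
The pair $(A,W)$ is \emph{admissible} if there is an object $y$ with the following property.
For every $z$ and every nonzero $\beta\in k[A](z)$, there exist an object $x$, an element $v\in F_{A,W}(x)$, and a morphism $t:x\times z\to y$, such that $t(v*\beta)\neq0$.
\end{definition}

\begin{theorem}\label{socle}
Let $W$ be a finite-dimensional simple coefficient system on~$A$. The following conditions are equivalent.
\begin{enumerate}
\item $(A,W)$ is admissible.
\item $\nabla_{A,W}$ has a simple subfunctor.
\end{enumerate}
In that case, this simple subfunctor is contained in every nonzero subfunctor.
\end{theorem}

\begin{proof}
The last assertion follows from Proposition~\ref{subfunctors}(c). Put $G=G_W$ and choose $q=(x_0,\varphi)\in\CG$ with $G(q)\neq0$.

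(a) $\Rightarrow$ (b). Let $y$ be as in the definition and put $y'=x_0\times y^{d+1}$.
We claim that $F(y')\neq0$ for every nonzero subfunctor $F$ of $\omega(G)$.
Take $\gamma=\sum\lambda_ff\in k\Hom(x_0,z)$ as in Proposition~\ref{subfunctors}(b) and apply the definition to~$\gamma\varphi$.
We obtain $p=(x,a)$, $v\in T_W(p)$, $t:x\times z\to y$, and $c\in A(y)$, such that
\begin{equation}\label{nonzero}
\sum_{f\in\Phi}\lambda_f\;t(v*f\varphi)\neq0\,,\qquad\text{where }\Phi=\{f\mid t(a,f\varphi)=c\}\,.
\end{equation}
Let $P=q\times p^d$ and let $w\in G(P)$ be the element of the cross effect which corresponds to $v\in W(p,\dots,p)$.
Choose $s:q\to p$ and put
$$u_f=\big(\pr_q,\;t(s,f)\,\pr_q,\;t(\pr_1,f\,\pr_q),\;\dots,\;t(\pr_d,f\,\pr_q)\big)\,.$$
The element $\eta=\sum_f\lambda_fu_fw$ is the image of $w\cdot\gamma\,\pr_q$ under a single morphism of~$\CC$, so it belongs to $F(y')$.
With $p'=(y,c)$, its component at $q\times p'\times p'^{\,d}$ is $\sum_{f\in\Phi}\lambda_fu_fw$.

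Let $e$ be the projector onto $\Cr_dG(q\times p';p',\dots,p')$.
By~\eqref{symbols}, we have $eu_fw=\langle w;\delta_1,\dots,\delta_d\rangle$, where $\delta_i$ is the difference of $t(\pr_i,f\,\pr_q)$ and a morphism which factors through~$\pr_q$.
Thus $\delta_i$ kills the summand corresponding to the $j$-th copy of $p$, for $j\neq i$.
So only $\sigma=\id$ contributes in Lemma~\ref{key}, and $eu_fw=t(v*f\varphi)$.
By~\eqref{nonzero}, we get $\eta\neq0$, proving the claim.

Now choose $F\neq0$ with $\dim F(y')$ minimal. By Proposition~\ref{subfunctors}(c), every nonzero subfunctor contains $F(y')$.
So the intersection of all nonzero subfunctors is nonzero, and it is simple.

(b) $\Rightarrow$ (a). Let $L$ be the simple subfunctor and choose $y$ with $L(y)\neq0$.
Let $0\neq\beta\in k[A](z)$ and write $\beta=\gamma\varphi$ with $\gamma=\sum\lambda_ff$.
For $0\neq g\in G(q)$, the element $g\cdot\gamma^{\otimes(d+1)}$ is nonzero, so it generates a subfunctor containing~$L$.
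Hence it is not killed by some morphism $t:x_0\times z^{d+1}\to y$.
Lifting $g$ to $h\in T_W(q)$, we obtain $t(h\cdot\gamma^{\otimes(d+1)})\neq0$ in $F_{A,W}(y)$. Now
$$h\cdot\gamma^{\otimes(d+1)}=\sum_{f_1,\dots,f_{d+1}}\lambda_{f_1}\cdots\lambda_{f_{d+1}}\sum_\kappa W(f_{\kappa(1)},\dots,f_{\kappa(d)})\,h\,,$$
where $f_0=\id$ and $\kappa$ runs over the summands in~\eqref{summands}, with $n=d+1$.
Each $\kappa$ omits some index $j\geq1$. Summing over $f_j$, we see that the total contribution of $\kappa$ has the form $v_\kappa*\beta$, up to the order of the factors.
One of these contributions is not killed by~$t$, so $y$ has the required property.
\end{proof}

\section{Parametrization of simple functors}\label{S-param}

\noindent
Let $L$ be a finite-dimensional simple functor. We fix $0\neq\xi\in L(x)$ and we put $B=\Hom(x,-)$ and $K=\Ann(\xi)$.
By~\eqref{embedding}, $k[B]/K$ is finite-dimensional, so $B/\theta$ is finite whenever $K\subseteq J_\theta$.
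We first assume, and afterwards prove, that there are congruences $\theta_1,\dots,\theta_s$ and an integer $N\geq1$ such that
\begin{equation}\label{star}
K\subseteq J_{\theta_i}\quad\text{for all }i\,,\qquad(J_{\theta_1}\cdots J_{\theta_s})^N\subseteq K\,.
\end{equation}

\begin{proposition}\label{embed}
If \eqref{star} holds, then $L$ embeds in $\omega(G)$ for some finitely generated finite model $A$ and some simple polynomial functor $G$ over~$A$.
\end{proposition}

\begin{proof}
We have $s\geq1$ because $K\neq k[B]$. We can assume that the $\theta_i$ are distinct and that $B/\theta_1$ is maximal for $\preceq$ among the models $B/\theta_i$. Write $J_i=J_{\theta_i}$.

\smallskip\noindent
{\bf Step 1.} \emph{The ideal $I=\bigcap_iJ_i^N$ has zero image in $L$.}
For $i<j$, write $J_i+J_j=J_{\theta_{ij}}$. Then $B/\theta_{ij}$ is a proper quotient of $B/\theta_i$ or of $B/\theta_j$. By maximality, $B/\theta_1\not\preceq B/\theta_{ij}$.
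Consider the ideal
$$D=\sum_i\prod_{j\neq i}J_j^N\;\supseteq\;\prod_{i<j}(J_i^N+J_j^N)\;\supseteq\;\prod_{i<j}J_{\theta_{ij}}^{2N}\,.$$
The first inclusion holds because, if one index is chosen from every pair, at most one index is never chosen. By~\eqref{star}, we have $ID\subseteq K$.

If the image of $I$ is nonzero, it is~$L$. So there exists $\eta=\sum_{l=1}^m\lambda_lb_l\in I(x)$ with $\eta\xi=\xi$.
Apply Lemma~\ref{kernels}(a) to the image of $b_l$ in $B/\theta_{ij}$. We find a difference $\delta_{lij}\notin J_1$ with $\delta_{lij}b_l\in J_{\theta_{ij}}$.
Let $\pi$ be the tensor product of all the $\delta_{lij}^{\otimes2N}$. Then $\pi\notin J_1$ and $\pi b_l\in D$ for all~$l$.
By Lemma~\ref{CH}, $\eta\cdot\pi^{\otimes m}\in K$, so its image $\xi\cdot\pi^{\otimes m}$ in $L$ is zero.
This means that $\pi^{\otimes m}\in K\subseteq J_1$, a contradiction.

\smallskip\noindent
{\bf Step 2.} \emph{$L$ is a subquotient of $\omega(H)$ for some polynomial functor $H$.}
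By Step~1, $L$ is a subquotient of $\bigoplus_ik[B]/J_i^N$, hence of one summand $R=k[B]/J_i^N$.
Let $A=B/\theta_i$ and let $\varphi\in A(x)$ be the class of $\id_x$, so that $K\subseteq J_i=J_\varphi$.
The space $k[B](y)$ is graded by the set $A(y)$, and $J_\varphi^N(y)$ is spanned by homogeneous elements.
Thus $R(y)=\bigoplus_{a\in A(y)}R(y,a)$ for a functor $R(-,-)$ on~$\CE_A$.
If $b\in B(y)$ has image $a$ and if $\delta_1,\dots,\delta_N\in J_a$, then
$$b\cdot(\delta_1\otimes\dots\otimes\delta_N)=b\otimes\delta_1b\otimes\dots\otimes\delta_Nb\in J_\varphi^N\,.$$
Therefore $J_a^N$ annihilates $R(y,a)$.

The terms $R(y,a)$ for which $a$ is not a generator form a subfunctor~$R'$.
If $L$ were a subquotient of~$R'$, lifting $\xi$ would give nongenerators $a_1,\dots,a_n\in A(x)$ with $\prod_lJ_{a_l}^N\subseteq K\subseteq J_\varphi$.
Then $\ker a_l\subseteq\ker\varphi$ for some~$l$, contrary to Lemma~\ref{kernels}(b).
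So $L$ is a subquotient of $R/R'\cong\omega(H)$, where $H(q)=\bigoplus_{\sigma\in\Gamma}R(\sigma q)$ has degree~$<N$.

\smallskip\noindent
{\bf Step 3.} \emph{Conclusion.}
Write $L=F_1/F_2$ with $F_2\subset F_1\subseteq\omega(H)$. Lift $\xi$ to $F_1(x)$ and let $g_l\in H(x,\psi_l)$ be the components of this lift.
The product of the ideals $(F_2:g_l)$ is contained in~$K$, so $(F_2:g_l)\subseteq J_\varphi$ for some~$l$.
As $(F_2:g_l)$ contains $J_{\psi_l}^N$, we get $J_{\psi_l}\subseteq J_\varphi$, with equality by Lemma~\ref{kernels}(b).
Hence $g_l\notin H^{F_2}$.
By Proposition~\ref{subfunctors}(a), the morphism $F_1\to\omega(H/H^{F_2})$ is nonzero and vanishes on~$F_2$. So $L$ embeds in $\omega(H/H^{F_2})$.

Let $G=(H/H^{F_2})^L$, so that $L\subseteq\omega(G)$. If $G'$ is a nonzero subfunctor of~$G$, then $L\cap\omega(G')\neq0$, by the definition of $G$ and~\eqref{primary}.
Thus $L\subseteq\omega(G')$, and $G'=G$ by minimality. So $G$ is simple.
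\end{proof}

\begin{proposition}\label{compactness}
Condition \eqref{star} always holds.
\end{proposition}

\begin{proof}
For a finite set $Z$ of objects containing $x$, let $\CC_Z$ be the full subcategory of all finite products of objects of~$Z$.
The restriction of $L$ to $\CC_Z$ is simple, because it is nonzero and $\CC_Z$ is full. The annihilator of $\xi$ in it is the restriction $K_Z$ of~$K$.
By Lemma~\ref{primes} and Proposition~\ref{embed}, this restriction embeds in $\omega(G)$, where $G$ is simple, of some degree $d$, over a model $A$ of~$\CC_Z$.

Let $g_i\in G(x,\varphi_i)$, for $1\leq i\leq s$, be the nonzero components of~$\xi$.
For distinct indices~$i$, the elements $g_i\cdot\beta$ have their components in distinct orbits. So $K_Z=\bigcap_i\Ann(g_i)$, and \eqref{primary} gives
\begin{equation}\label{local}
K_Z\subseteq J_{\varphi_i}\quad\text{for all }i\,,\qquad(J_{\varphi_1}\cdots J_{\varphi_s})^{d+1}\subseteq K_Z\,.
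\end{equation}
We now bound $s$ and $d$ independently of $Z$. By~\eqref{embedding}, we have $s\leq|A(x)|\leq s_0$, where $s_0=\dim L(x\times x)$.

Lemma~\ref{primes}, applied to $\CC_{\{x\}}$, gives congruences $\rho_1,\dots,\rho_N$ with $K_{\{x\}}\subseteq J_{\rho_l}$ and $\prod_lJ_{\rho_l}\subseteq K_{\{x\}}$. We claim that $d<N$.
Let $\alpha_i$ be the restriction of $\ker\varphi_i$ to $\CC_{\{x\}}$. By~\eqref{local}, each $\rho_l$ contains some~$\alpha_i$.
At each object, all the $\alpha_i$ have the same finite number of classes. So either $\rho_l=\alpha_1$ or $\rho_l\not\subseteq\alpha_1$.
For each $l$ of the second kind, choose an element of $J_{\rho_l}$ outside $J_{\varphi_1}$, and let $\pi$ be their tensor product.
By Lemma~\ref{visible}, there are differences $\delta_j\in J_{\varphi_1}(x)$ such that $g'=g_1\cdot(\delta_1\otimes\dots\otimes\delta_d)$ is nonzero.
By \eqref{primary}, applied to~$g'$, we get $g'\cdot\pi\,\pr_x\neq0$, so that $\delta_1\otimes\dots\otimes\delta_d\otimes\pi\notin K$.
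But this element would belong to $\prod_lJ_{\rho_l}$ if $d\geq N$. This proves the claim.

Consider the compact space of all $s_0$-tuples of families of binary relations on the sets $B(y)$, for $y\in\CC$.
Let $\Omega_Z$ be the set of tuples which restrict to congruences on $\CC_Z$ satisfying \eqref{star} for $K_Z$, with the above integer~$N$.
It is nonempty by~\eqref{local}, since congruences may be repeated.
It is closed, being defined by conditions each of which involves finitely many pairs.
Indeed, $\eta\in J_\theta$ only depends on the restriction of $\theta$ to the support of~$\eta$, and the second part of \eqref{star} can be tested on tensor products of differences.
Finally $\Omega_{Z'}\subseteq\Omega_Z$ when $Z\subseteq Z'$.
By compactness, the sets $\Omega_Z$ have a common point, and this point satisfies \eqref{star} on~$\CC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
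Part (a) is Theorem~\ref{socle}, and the injectivity in (b) is Proposition~\ref{unique}.
Let $L$ be simple and finite-dimensional. By Propositions \ref{embed} and~\ref{compactness}, $L\subseteq\omega(G)$ with $G$ simple.
By Proposition~\ref{subfunctors}(b) and~\eqref{primary}, the map $g\mapsto g\cdot\gamma$ embeds $G(q)$ in a value of~$L$, so $G$ is finite-dimensional.
By Theorem~\ref{polynomial}, $G=G_W$ with $W$ simple and finite-dimensional.
By Theorem~\ref{socle}, $(A,W)$ is admissible and $L=L_{A,W}$.
\end{proof}

\section{Simple functors for algebraic theories}\label{S-theories}

\noindent
In this section, $\CC$ is the theory of a variety of algebras. Its objects are the integers $n\geq0$ and the product of $n$ and $m$ is $n+m$.
A morphism $n\to m$ is an $m$-tuple of terms in $x_1,\dots,x_n$, modulo the identities of the variety.
The models are the functors $n\mapsto A^n$, where $A$ is an algebra, and $\End_\CC(n)$ is the opposite of the endomorphism monoid of the free algebra of rank~$n$.

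For a finite algebra $A$, let $U(A)$ be the $k$-algebra generated by orthogonal idempotents $1_a$, for $a\in A$, with sum~$1$, and by elements
$\partial_it(\varphi)\in1_{t\varphi}\,U(A)\,1_{\varphi_i}$, for $t:n\to1$, $\varphi\in A^n$ and $1\leq i\leq n$. The relations are
$$\partial_ix_j(\varphi)=\begin{cases}1_{\varphi_i}&\text{if }i=j\,,\\0&\text{otherwise},\end{cases}\qquad\quad
\partial_i(tu)(\varphi)=\sum_j\partial_jt(u\varphi)\,\partial_iu_j(\varphi)\,.$$
A product-preserving functor $V$ from $\CE_A$ to vector spaces sends $\varphi$ to $V(\varphi)=\bigoplus_iV(\varphi_i)$ and a morphism $u$ to a matrix of linear maps $\partial_iu_j(\varphi)$.
Functoriality amounts to the relations above, so these functors are the $U(A)$-modules.
Applying this in each variable, we see that the coefficient systems of degree $d$ are the modules over
$$U(A)^{\otimes d}\rtimes(\Sigma_d\times\Gamma)\,.$$
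The dimension of such a module is $\dim W=\sum_{a_1,\dots,a_d\in A}\dim W(a_1,\dots,a_d)$.

\begin{corollary}
Suppose that $k$ is algebraically closed. Every finite-dimensional simple functor is a subquotient of a functor
$$n\longmapsto\bigoplus_{\varphi\in A^n}V_1(\varphi)\otimes\dots\otimes V_d(\varphi)\,,$$
where $A$ is a finite algebra and the $V_i$ are finite-dimensional simple $U(A)$-modules.
\end{corollary}

\begin{proof}
By Clifford's theorem, the restriction of $W$ to $U(A)^{\otimes d}$ is semisimple, hence a direct sum of modules $V_1\otimes\dots\otimes V_d$.
So $F_{A,W}$ is a direct sum of functors of the stated form, and $L_{A,W}$ is a subquotient of one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theories}]
(a) Let $\alpha_1,\dots,\alpha_m$ be the congruences of $A$ other than equality.
Each $J_{\alpha_i}(1)$ is a nonzero two-sided ideal of the semigroup algebra, so it is not nilpotent.
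Its $n$-th power is contained in $J_{\alpha_i}^n(1)$. Hence $\prod_iJ_{\alpha_i}^n$ is nonzero at the object~$m$, for every~$n$.

Let $K$ be the ideal of all $\beta\in k[A]$ such that $t(a\otimes\beta)=0$ for every tuple $a$ and every morphism $t$ with target~$m$. Clearly $K(m)=0$.
If $K\neq0$, then $K$ contains a tensor product of nonzero differences, by Lemma~\ref{separation} (or trivially if $K=J_{\theta_K}$).
Each of these differences generates some~$J_{\alpha_i}$. So $K$ contains $\prod_iJ_{\alpha_i}^n$ for some $n$, a contradiction. Therefore $K=0$.

Choose $q=(x_0,\varphi)\in\CG$ and $0\neq v\in T_W(q)$, which is possible by~\eqref{summands}.
Given $\beta\neq0$, take $a$ and $t$ with $t(a\otimes\beta)\neq0$. Write $a=s\varphi$ and put $t'=(\pr_{x_0},t(s\times\id))$.
The component of $t'(v*\beta)$ at $(\varphi,c)$ projects to $\lambda v$, where $\lambda$ is the coefficient of $c$ in $t(a\otimes\beta)$.
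So $t'(v*\beta)\neq0$, and the product of $x_0$ and $m$ has the property required in Definition~\ref{admissible}.

\smallskip
(b) Put $G=G_W$ and $L=L_{A,W}$. Fix a generator $\psi$ and take $\gamma$ as in Proposition~\ref{subfunctors}(b), for $F=L$ and $q=\psi$.
View tuples as words and order them lexicographically. Let $b=f\psi$ be the largest word in the support of $\gamma\psi$, with $f$ in the support of~$\gamma$.
Call $\varphi\in A^n$ \emph{good} if it contains the word $\psi b$ as a block of consecutive letters.
The proportion of words which are not good is exponentially small, and $\dim G(\varphi)\leq\dim T_W(\varphi)=O(n^d)$. So these words can be neglected.

If $\varphi$ contains the block $\psi$, the idempotents $e_i$ attached to the other letters decompose $G(\varphi)$ into cross effects, indexed by the sets of at most $d$ such letters. Hence
$$\dim G(\varphi)=\sum_{i_1<\dots<i_d}\dim W(\varphi_{i_1},\dots,\varphi_{i_d})+O(n^{d-1})\,,$$
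with no error term if $d=0$. Summing over $\varphi$ and dividing by $|\Gamma|$, we obtain
$$\dim\omega(G)(n)=\frac1{|\Gamma|}\binom nd|A|^{n-d}\dim W+O(n^{d-1}|A|^n)\,.$$
Now let $\varphi$ be good. Let $P$ be obtained by deleting $b$ from a block $\psi b$, and let $r$ be the projection of $P$ onto~$\psi$.
For $g\in G(P)$, the element $g\cdot\gamma r\in L(n)$ is a nonzero multiple of $(\id,fr)g\in G(\varphi)$, plus elements of spaces $G(\varphi')$ with $\varphi'<\varphi$.
The map $(\id,fr):G(P)\to G(\varphi)$ is split injective, and its image has codimension $O(n^{d-1})$ by the estimate above.
By induction on~$\varphi$, the quotient $\omega(G)(n)/L(n)$ is spanned by complements of these images and by the neglected spaces.
So it has dimension $O(n^{d-1}|A|^n)$, as required.

\smallskip
(c) It is a standard fact that every simple $k\End_\CC(n)$-module is the evaluation $L(n)$ of a simple functor~$L$ (see Section~2 of~\cite{BT1}).
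The given idempotent factors through $n-1$. If it does not annihilate $L(n)$, there is therefore an element $0\neq\xi\in L(n-1)$.
Put $R=k[\Hom(n-1,-)]/\Ann(\xi)$. By~\eqref{embedding}, $R(1)$ embeds in $L(n)$, so it is finite-dimensional.
Since $\Ann(\xi)$ is an ideal, $R(m)$ is a quotient of $R(1)^{\otimes m}$.
As $L$ is a quotient of~$R$, it is finite-dimensional and Theorem~\ref{main} applies.
\end{proof}

\begin{remark}
The first alternative in Theorem~\ref{main-theories}(c) cannot be removed. For vector spaces over an infinite field, there are simple functors having exactly one nonzero finite-dimensional value (see the appendices of~\cite{DTV}).
\end{remark}

\section{Simple functors for semirings}\label{S-semirings}

\noindent
Suppose that $\CC$ is semiadditive, that is, its finite products are also coproducts.
Then morphisms can be added, and every model takes its values in commutative monoids.
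In this case, admissibility does not depend on~$W$.

\begin{theorem}\label{semiadditive}
Let $A$ be a finitely generated finite model of a semiadditive category and let $W$ be a nonzero coefficient system.
Then $(A,W)$ is admissible if and only if both of the following conditions hold.
\begin{enumerate}
\item For every $z$, the monoid algebra $k[A(z)]$ is semisimple.
\item There is an object $y$ such that, for every $z$, the morphisms $z\to y$ separate the elements of $A(z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $y$ is as in Definition~\ref{admissible}.
A morphism $t:x\times z\to y$ is the composite of some $t_1\times t_2$ with the addition $y\times y\to y$. So $t(v*\beta)$ is the image of $t_1v*t_2\beta$.
Therefore every nonzero $\beta\in k[A](z)$ has a nonzero image under some morphism $z\to y$. Taking differences, we get~(b).

If $\beta\in k[A(z)]$ is nilpotent, the image of $\beta^{\otimes n}$ under any morphism $z^n\to y$ is a product of $n$ nilpotent elements of the commutative algebra $k[A(y)]$.
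This is zero for $n\geq|A(y)|$. Hence $\beta^{\otimes n}=0$, so $\beta=0$, proving~(a).

Conversely, assume (a) and (b). The algebra of $A(y)$ over the prime field is reduced, so it remains reduced over an algebraic closure $\overline k$.
Thus the monoid homomorphisms $\chi_1,\dots,\chi_m:A(y)\to(\overline k,\times)$ separate points. Consider the functions
$$A(z)\longrightarrow\overline k\,,\qquad b\longmapsto\chi_1(t_1b)\cdots\chi_m(t_mb)\,,$$
for all $t=(t_1,\dots,t_m):z\to y^m$.
They include the constant~$1$, they are closed under multiplication because morphisms can be added, and they separate points by~(b).
So they span all functions on the finite set $A(z)$. It follows that every $\beta\neq0$ satisfies $t\beta\neq0$ for some $t:z\to y^m$.
Fix $0\neq v\in T_W(x,a)$. Then $(\id\times t)(v*\beta)=v*t\beta\neq0$, so the object $x\times y^m$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-semirings}]
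The category of matrices over $S$ is the theory of left $S$-modules, and it is semiadditive.
Condition (b) above holds with $y=1$. If $k[A,+]$ is semisimple, then it is separable, as we have just seen, and so are its tensor powers $k[A^n]$.
Thus (a) is equivalent to the semisimplicity of $k[A,+]$. Now apply Theorem~\ref{main} and the description of coefficient systems in Section~\ref{S-theories}.
\end{proof}

\begin{corollary}\label{idempotent}
Suppose that $1+1=1$ in $S$. Then the finite-dimensional simple functors are parametrized by the isomorphism classes of pairs $(A,V)$, where $A$ is a finite $S$-module and $V$ is a simple $k\Aut(A)$-module.
\end{corollary}

\begin{proof}
The commutative algebra $k[A,+]$ is spanned by idempotents, so it is semisimple.
Let $\varepsilon=\partial_1(x_1+x_2)(a,a)$, which equals $\partial_2(x_1+x_2)(a,a)$ by commutativity.
Associativity gives $\varepsilon^2=\varepsilon$, and $x+x=x$ gives $2\varepsilon=1_a$. Multiplying by $\varepsilon$, we get $\varepsilon=0$, so $1_a=0$.
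Hence $U(A)=0$ and only $d=0$ occurs.
\end{proof}

\begin{remark}
For the Boolean semiring, $A$ is a finite lattice $T$, and a map $X\to T$ is a generator if and only if its image contains all join-irreducible elements.
In the notation of~\cite{BT4}, we therefore have
$$\nabla_{T,V}=(F_T/H_T)\otimes_{k\Aut(T)}V\,.$$
Bouc and Th\'evenaz prove that this functor is simple when $T$ is a pole lattice (Section~8 of~\cite{BT4}).
We see that it has a simple socle for every lattice~$T$, and that each simple correspondence functor occurs in this way exactly once.
By Theorem~\ref{main-theories}(b), $|T|$ is the integer $|G|$ of the dimension formula in~\cite{BT3}, which Bouc interprets in~\cite{Bo} as the size of a germ closure.
\end{remark}

We end with semirings $S$ whose nonzero elements are invertible and closed under addition.
Taking the support of a matrix is then a functor onto the category of correspondences.

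\begin{corollary}\label{semifields}
\begin{enumerate}
\item Over the tropical semiring $(\mathbb R\cup\{-\infty\},\max,+)$, the finite-dimensional simple functors are exactly the simple correspondence functors, composed with the support functor.
\item Let $S$ be the semiring of nonnegative elements of a subfield $\mathbb K$ of~$\mathbb R$, let $k$ be algebraically closed, and let $E$ be the set of field homomorphisms $\mathbb K\to k$.
The finite-dimensional simple functors are parametrized by the isomorphism classes of triples $(T,\lambda,V)$.
Here $T$ is a finite lattice, $\lambda$ is a finitely supported function from $T\times E$ to partitions, and $V$ is a simple module for the stabilizer of $\lambda$ in $\Aut(T)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases, let $A$ be a finite $S$-module. For a suitable integer $n\geq1$, all the elements $na$ are idempotent. Since $n$ is invertible in $S$, the monoid $A$ is a lattice~$T$.
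For $s\neq0$, the element $1+s$ acts bijectively and $(1+s)a\geq a$, so it acts as the identity.
Then $sa\leq a$, so $s$ also acts as the identity. Thus the finite modules are the finite lattices, with $S$ acting through the Boolean semiring.
Part (a) now follows from Corollary~\ref{idempotent}.

For (b), let $M$ be a $U(T)$-module. Put $\varepsilon_{a,b}=\partial_1(x_1+x_2)(a,b)$ and $s_a=\partial_1(sx_1)(a)$ for $s\neq0$, acting on~$M$.
Each $s_a$ is invertible, and the module axioms give
$$\varepsilon_{a+b,c}\,\varepsilon_{a,b}=\varepsilon_{a,b+c}\,,\qquad(s+s')_a=\varepsilon_{a,a}(s_a+s'_a)\,,\qquad s_{a+b}\,\varepsilon_{a,b}=\varepsilon_{a,b}\,s_a\,.$$
The idempotent $\varepsilon_{a,a}$ is surjective on $1_aM$, so it is the identity. It follows that $\varepsilon_{a,b}=\varepsilon_{a,a+b}$ and that $s\mapsto s_a$ extends to an action of~$\mathbb K$.
Thus $M$ is a representation of the poset $T$ in $(k\otimes_{\mathbb Z}\mathbb K)$-modules.
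Conversely, such a representation defines a $U(T)$-module, the derivative $\partial_i$ of a term $\sum s_jx_j$ being the action of $s_i$ followed by a structure map (or zero if $s_i=0$).

If $k$ has positive characteristic, then $U(T)=0$ and $E=\emptyset$, and we are done.
Otherwise, the finite-dimensional simple $U(T)$-modules have dimension one and are indexed by $T\times E$.
By Clifford theory, $W$ corresponds to the orbit of a point of $(T\times E)^d$ and a simple module for its stabilizer in $\Sigma_d\times\Aut(T)$.
If this point has multiplicities $d_i$, for $i\in T\times E$, the stabilizer is the semidirect product of $\prod_i\Sigma_{d_i}$ with the stabilizer of $(d_i)$ in $\Aut(T)$.
A simple module for $\prod_i\Sigma_{d_i}$ is a tensor product of Specht modules, given by a function~$\lambda$. It extends to its inertia group, which acts by permuting the factors.
A second application of Clifford theory gives the triples $(T,\lambda,V)$.
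\end{proof}

\begin{thebibliography}{DTV}

\bibitem[Be]{Be}
J.~M.~Beck.
\newblock Triples, algebras and cohomology,
\newblock {\em Repr. Theory Appl. Categ.} 2 (2003), 1--59.

\bibitem[Bo]{Bo}
S.~Bouc.
\newblock Germs in a poset,
\newblock arXiv:2012.05171.

\bibitem[BT1]{BT1}
S.~Bouc, J.~Th\'evenaz.
\newblock Correspondence functors and finiteness conditions,
\newblock {\em J. Algebra} 495 (2018), 150--198.

\bibitem[BT2]{BT2}
S.~Bouc, J.~Th\'evenaz.
\newblock Correspondence functors and lattices,
\newblock {\em J. Algebra} 518 (2019), 453--518.

\bibitem[BT3]{BT3}
S.~Bouc, J.~Th\'evenaz.
\newblock The algebra of Boolean matrices, correspondence functors, and simplicity,
\newblock arXiv:1902.05422.

\bibitem[BT4]{BT4}
S.~Bouc, J.~Th\'evenaz.
\newblock Simple and projective correspondence functors,
\newblock arXiv:1902.09816.

\bibitem[Dj]{Dj}
A.~Djament.
\newblock Cat\'egories de foncteurs en grassmanniennes,
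\newblock arXiv:math/0610598.

\bibitem[DG]{DG}
A.~Djament, T.~Gaujal.
\newblock Generic representations of finite general linear groups in cross characteristic,
\newblock arXiv:2305.02581.

\bibitem[DTV]{DTV}
A.~Djament, A.~Touz\'e, C.~Vespa.
\newblock D\'ecompositions \`a la Steinberg sur une cat\'egorie additive,
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 56 (2023), arXiv:1904.09190.

\bibitem[EM]{EM}
S.~Eilenberg, S.~Mac Lane.
\newblock On the groups $H(\Pi,n)$, II,
\newblock {\em Ann. of Math.} 60 (1954), 49--139.

\bibitem[Ku1]{Ku1}
N.~J.~Kuhn.
\newblock Generic representations of the finite general linear groups and the Steenrod algebra, II,
\newblock {\em K-Theory} 8 (1994), 395--428.

\bibitem[Ku2]{Ku2}
N.~J.~Kuhn.
\newblock Generic representation theory of finite fields in nondescribing characteristic,
\newblock {\em Adv. Math.} 272 (2015), 598--610.

\bibitem[Pi]{Pi}
T.~Pirashvili.
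\newblock Polynomial functors,
\newblock {\em Trudy Tbiliss. Mat. Inst. Razmadze} 91 (1988), 55--66.

\bibitem[WG]{WG}
J.~D.~Wiltshire-Gordon.
\newblock Uniformly presented vector spaces,
\newblock arXiv:1406.0786.

\end{thebibliography}
\end{document}
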